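\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Las}{\mathrm{Las}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\MAXCUT}{\mathrm{MAXCUT}}
\newcommand{\MAXCSP}{\mathrm{MAXCSP}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Sharp Lasserre Lower Bounds for Finite-Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dawar and Wang proved that a finite-valued constraint satisfaction problem
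which is not solved by its basic linear programming relaxation needs
$\Omega(n)$ levels of the Lasserre hierarchy. The constant in their bound is
unspecified and depends on the constraint language. We show that on a domain of
size $q\geq 7$ every such problem needs $\lfloor (n-1)/(2q-2)\rfloor$ levels on
instances with $n$ variables. This holds even if the weights are polynomially
bounded and the value of the relaxation may be rounded to an integer. In that
form the constant is optimal: for one such language $n/(2q-2)+o(n)$ levels
suffice. For the same language $n/(q-1)+2$ levels remove the integrality gap
altogether. For the Sherali--Adams hierarchy the best lower bound is $n/(q-1)$
up to an additive constant. We also give explicit bounds for smaller domains.
The main step is a reduction from $\MAXCUT$ that uses $q-1$ variables for each
vertex and none for the edges. It is obtained from the geometry of the cone of
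unary functions of the language.
\end{abstract}

\section{Introduction}\label{sec:intro}

The hierarchies of Sherali--Adams~\cite{SA90} and Lasserre~\cite{Las01} attach
to a discrete optimization problem on $n$ variables a sequence of convex
relaxations. The higher the level, the larger and the more accurate the
relaxation, and level $n$ is always exact. When the level needed is linear in
$n$, the relaxation has exponential size, and the constant of proportionality
determines the exponent. This constant is known for a few problems. For
$\MAXCUT$ it is $1/2$, by the lower bound of Grigoriev~\cite{Gri01a} and
Laurent~\cite{Lau03} and the upper bound of Fawzi, Saunderson and
Parrilo~\cite{FSP16}.

Our aim is to find the best constant for the whole class of \emph{finite-valued
constraint satisfaction problems}. Such a problem is given by a set $\Gamma$ of
cost functions on a finite domain, and asks for the minimum of a weighted sum of
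functions from $\Gamma$. Thapper and \v{Z}ivn\'y~\cite{TZ16} showed that either
the \emph{basic linear programming relaxation} ($\BLP$) solves the problem, or
$\MAXCUT$ reduces to it. In the second case we call $\Gamma$ \emph{hard}. Dawar
and Wang~\cite{DW16} proved, by way of definability in counting logics, that
every hard language needs $\Omega(n)$ levels of the Lasserre hierarchy.
Atserias and Ochremiak~\cite{AO19} proved the analogous result for decision
problems, and Thapper and \v{Z}ivn\'y~\cite{TZ18} extended both to
general-valued languages. All these proofs replace the constraints of a hard
instance by gadgets, and the constant they give depends on the size of the
gadgets. Recent work building on~\cite{LRS15} bounds the size of arbitrary
semidefinite relaxations~\cite{KL26,BI26}, again without determining constants
in the exponent.

We show that the number of levels is at least $\lfloor (n-1)/(2q-2)\rfloor$ for
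every hard language on a domain of size $q\geq 7$. Neither the number of cost
functions nor their arities or values enter the bound. At any lower level there
is an instance of total weight $O(n^2)$ whose integrality gap is at least $1$, so
rounding does not recover the optimum. We also construct, for each $q\geq3$, a hard
language for which the gap at level $n/(2q-2)+O(\sqrt{n\log n})$ is below $1$ on
all instances of polynomial weight. So the constant $1/(2q-2)$ is best possible
for computing the optimum by rounding. If the gap is required to be exactly zero,
our bounds are within a factor of two of each other. For the Sherali--Adams
hierarchy with zero gap they differ by at most four levels.

The lower bound is obtained in three steps. First, we show that hardness can
always be seen without minimizing over auxiliary variables: there is a cycle of
two-element subsets of the domain, each cut out by unary functions of the
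language, that cannot be oriented consistently with its binary functions.
Second, a topological argument shows that a shortest such cycle has length at
most $\max\{6,q-1\}$. Third, a cycle of length $\ell$ gives a reduction from
$\MAXCUT$ with $\ell$ variables for each vertex and none for the edges. It can
therefore be applied to the dense instances of Grigoriev and Laurent.

On the Boolean domain, a reduction of this kind is due to Jonsson, Lagerkvist,
Schmidt and Uppman~\cite{JLSU14}, and this is the closest earlier result.
Orientations of pairs of labels appear in the classification of conservative
languages by Kolmogorov and \v{Z}ivn\'y~\cite{KZ13}, and in the work of
Karzanov~\cite{Kar98} and Hirai~\cite{Hir16} on minimum $0$-extensions. The idea of
studying unary functions geometrically is from~\cite{TZ16}. Our first step is a
local-to-global principle of the kind known for bisubmodular and skew
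bisubmodular functions~\cite{AFN96,HKP14}, and its proof uses monotonicity of
minimizers in the manner of Topkis~\cite{Top78}. The upper bound uses the
polynomial kernel method, as applied to the Boolean cube by Slot and
Laurent~\cite{SL23}, with the kernel from van Dam's oracle interrogation
algorithm~\cite{vD98}.

Section~\ref{sec:background} collects the definitions and the results we use.
Section~\ref{sec:result} states the theorems and the three lemmas behind the
lower bound. These lemmas are proved in Sections~\ref{sec:cycles},
\ref{sec:length} and~\ref{sec:lower}, and the upper bound is proved in
Section~\ref{sec:upper}.

\section{Background}\label{sec:background}

\textbf{Notation.} For a real function $u$ on a finite set, $\argmin u$ is the
set of its minimizers. We write $[\phi]$ for $1$ if the statement $\phi$ is true
and for $0$ otherwise. A function $\delta$ on a partially ordered set is
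\emph{antitone} if $a\leq b$ implies $\delta(a)\geq\delta(b)$. Products of
partially ordered sets are ordered coordinatewise.

\subsection{Constraint Satisfaction Problems}

A \emph{finite-valued language} $\Gamma$ over a finite domain $D$ is a set of
functions $f:D^r\to\ZZ$, of any arities $r$. An \emph{instance} $I$ has a finite
set $V$ of variables and finitely many constraints $(s,f,w)$. Here $f\in\Gamma$,
the scope $s$ is a tuple of variables of the right length, and the weight $w$ is
a positive integer. The cost of an assignment $x\in D^V$ is
$f_I(x)=\sum_{(s,f,w)}w\, f(x(s))$, and $\Opt(I)=\min f_I$. The \emph{total
weight} of $I$ is the sum of its weights. Replacing each $f$ by a constant minus
$f$ turns this into the maximization problem of~\cite{DW16}. In particular, every
$\MAXCSP$ is included.

The relaxation $\BLP(I)$ chooses a distribution on labels for each variable and a
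distribution on tuples for each constraint, with matching marginals, and
minimizes the expected cost. We call $\Gamma$ \emph{hard} if
$\BLP(I)<\Opt(I)$ for some instance $I$. Every hard language has a finite hard
subset.

\begin{definition}
A \emph{$k$-ary section} of $\Gamma$ is a function of $x_1,\dots,x_k$ obtained from
some $f\in\Gamma$ by substituting, for each argument, either one of these
variables or an element of $D$.
\end{definition}

Let $\Gamma$ be finite. Let $\Pi$ be the set of maps $\pi:D\to D$ such that
$\pi\circ x$ is optimal whenever $x$ is an optimal assignment of an instance.
This set is closed under composition. We say that $\Gamma$ is a \emph{core} if
$\Pi$ consists of permutations. This is one of the equivalent definitions
in~\cite{TZ16}. The following is the main theorem of that paper, with its
hardness condition (MC) written out.

\begin{theorem}[\cite{TZ16}]\label{thm:tz}
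Let $\Gamma$ be finite and hard. There is a set $D'\subseteq D$ such that the
restriction $\Gamma'$ of $\Gamma$ to $D'$ is a core, and restricting to $D'$
changes the optimum of no instance. Moreover, there are distinct $a,b\in D'$ and
a non-negative combination $f$ of $n$-ary sections of $\Gamma'$, for some $n$,
such that
\[\{(x_1,x_2)\mid x\in\argmin f\}=\{(a,b),(b,a)\}.\]
\end{theorem}

We call $\Gamma'$ the core of $\Gamma$. The next lemma is also essentially
from~\cite{HKP14,TZ16}.

\begin{lemma}\label{lem:constants}
Let $\Gamma$ be a finite core. There is an instance $I_0$ with variables
$(c_a)_{a\in D}$ such that $c_a\mapsto a$ is optimal and every optimal assignment,
read as a map $D\to D$, lies in $\Pi$. For each $a\in D$ there is a non-negative
integer combination $u_a$ of unary sections with $\argmin u_a=\{a\}$.
\end{lemma}
\begin{proof}
For each $\pi\notin\Pi$, take an instance with an optimal assignment $x$ such that
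$\pi\circ x$ is not optimal, and rename each variable $v$ as $c_{x(v)}$. In the
resulting instance the identity is optimal and $\pi$ is not. Let $I_0$ be the sum
of these instances. To obtain $u_a$, fix $c_b=b$ in $I_0$ for all $b\neq a$. Any
value of $c_a$ other than $a$ gives a map that is not injective, and hence not
optimal.
\end{proof}

\subsection{Lasserre Hierarchy}

A \emph{$t$-junta} is a real function on $D^V$ that depends on at most $t$
variables. A function has \emph{degree} at most $t$ if it is a sum of $t$-juntas.

\begin{definition}
Consider linear functionals $\pE$ on the real functions on $D^V$ with $\pE 1=1$.
Such a functional is a \emph{pseudo-expectation of level $t$} if $\pE p^2\geq0$
for all $p$ of degree at most $t$. We write $\Las_t(I)$ for the infimum of
$\pE f_I$ over the pseudo-expectations of level $t$. We write $\SA_t(I)$ for the
infimum over the functionals that are non-negative on all non-negative
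$t$-juntas.
\end{definition}

Both values are non-decreasing in $t$. A non-negative $t$-junta is the square of a
$t$-junta, so $\SA_t(I)\leq\Las_t(I)\leq\Opt(I)$.

\begin{definition}
Let $L_\Gamma(n)$ be the least $t$ such that $\Las_t(I)=\Opt(I)$ for all instances
with at most $n$ variables. Define $S_\Gamma(n)$ in the same way from $\SA_t$. Let
$R_\Gamma(n)$ be the least $t$ such that $\Las_t(I)>\Opt(I)-1$ for all instances
with at most $n$ variables and total weight at most $n^3$.
\end{definition}

Thus $R_\Gamma(n)$ is the level from which rounding up gives the optimum, and
$R_\Gamma(n)\leq L_\Gamma(n)$. Any larger power of $n$ would serve in place of
$n^3$.

In~\cite{DW16} the hierarchy is applied to a 0--1 program that also has variables
for the tuples assigned to the constraints. If all arities are at most $r$, the
variables of that program are $r$-juntas, and the slacks of its constraints are
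non-negative $r$-juntas. So a pseudo-expectation of level $r(t+1)$ gives a
feasible point of level $t$ in that formulation, with the same value. Our
constants refer to the hierarchy on the variables of the instance, as defined
above.

We use the following results on $\{0,1\}^m$.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item \textup{\cite{Gri01a,Lau03}} For odd $m\geq3$ there is a pseudo-expectation
of level $(m-1)/2$ with $\pE\,(2\sum_i z_i-m)^2=0$.
\item \textup{\cite{FSP16,STKI17}} If $f$ has degree at most $r$, then
$\pE f\geq\min f$ for every pseudo-expectation of level $\lceil (m+r-1)/2\rceil$.
\item \textup{\cite{Gri01b,Sch08}} There are an integer $B$ and a real $\alpha_0>0$
such that, for all large $m$, there is a system of $Bm$ linear equations modulo
$2$, each on three of the $m$ variables, with the following properties. Every
assignment violates at least a quarter of the equations, and some
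pseudo-expectation of level $\lfloor\alpha_0m\rfloor$ gives the value $0$ to the
indicator of the violation of each equation.
\end{enumerate}
\end{theorem}

\subsection{Cones of Functions}

\begin{definition}
A \emph{cone on} a finite set $A$ is a convex cone $U\subseteq\RR^A$ that contains
all constant functions and, for each $a\in A$, a function $u_a$ with
$\argmin u_a=\{a\}$. The sets $\argmin u$ with $u\in U$ are the \emph{faces} of $U$.
A face with two elements is an \emph{edge}.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $U$ be a cone on $A$.
\begin{enumerate}[(i)]
\item The restriction of $U$ to a face $A'$ is a cone on $A'$, and its edges are
edges of $U$.
\item Let $u\in\RR^A$ have $\argmin u=\{a,b\}$. For every $u'$ close enough to $u$
there is $\lambda\geq0$ such that $u'+\lambda u_a$ or $u'+\lambda u_b$ has
$\{a,b\}$ as its set of minimizers. In particular, $U$ and its closure have the
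same edges.
\item Let $v,v'\in U$ have unique minimizers $a,a'$. Then there is a path from $a$
to $a'$ along edges of $U$ on which $v'-v$ strictly decreases.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), add a large multiple of a function in $U$ whose set of minimizers is
$A'$. For (ii), say $u'(a)\geq u'(b)$, and choose $\lambda$ so that
$u'+\lambda u_a$ takes the same value at $a$ and $b$. This $\lambda$ tends to $0$ as
$u'$ tends to $u$.

For (iii), let $b,c,e\in A$ be distinct. The functions in $\spn U$ that are constant
on $\{b,c,e\}$ form a subspace $H$ of codimension two. Otherwise the restrictions of
$u_b,u_c,u_e$ to this set would be multiples of one function, up to constants,
and could not have three different unique minimizers. Hence the $w\in\spn U$ for
which the line through $v+w$ in direction $v'-v$ meets $H$ lie in a proper affine
subspace. Choose $w\in U$ outside all these subspaces, and so small that $v+w$ and
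$v'+w$ still have unique minimizers $a$ and $a'$. The minimum of
$v+w+\lambda(v'-v)$ is a concave piecewise linear function of $\lambda\in[0,1]$.
It is never attained at three elements, and it is attained uniquely at both ends.
So each linear piece belongs to a single element, and the elements of consecutive
pieces form an edge. The slopes of the pieces are the values of $v'-v$ at these
elements, and they strictly decrease.
\end{proof}

Finally, we need a standard fact on polyhedra. The faces of a polytope that are
disjoint from a given facet form a contractible complex~\cite[Section~4.4]{MS05}.
Truncating a polyhedron by a distant hyperplane gives the following form.

\begin{proposition}\label{prop:contractible}
The bounded faces of an unbounded polyhedron that contains no line form a
contractible polyhedral complex.
\end{proposition}

\section{Main result}\label{sec:result}

Put $d(2)=1$, $d(3)=3$, and $d(q)=\max\{6,q-1\}$ for $q\geq4$. Thus $d(q)=q-1$ for
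$q=2$ and for all $q\geq7$. Constants hidden in $O(\cdot)$ may depend on the
language.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite-valued language over a domain of size $q\geq2$, and let
$d=d(q)$. Either $\BLP(I)=\Opt(I)$ for every instance $I$, or for all $n\geq4d+1$,
\[L_\Gamma(n)\geq\Big\lfloor\frac{n-1}{2d}\Big\rfloor
\qquad\text{and}\qquad
S_\Gamma(n)\geq\Big\lfloor\frac{n-1}{d}\Big\rfloor-1 .\]
In the second case also $R_\Gamma(n)\geq\lfloor (n-1)/(2d)\rfloor$ for all large $n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $q\geq3$ there is a hard language $\Gamma_q$ of unary and binary
functions over a domain of size $q$ such that, for every instance $I$ with at
most $n$ variables and total weight $W$, the following hold.
\begin{enumerate}[(i)]
\item $\SA_t(I)=\Las_t(I)=\Opt(I)$ if $t\geq\lfloor n/(q-1)\rfloor+2$.
\item $\Opt(I)-\Las_t(I)\leq 2W e^{-2(q-1)\Delta^2/n}$ if $\Delta\geq0$ and
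$t\geq n/(2q-2)+\Delta+2$.
\end{enumerate}
\end{theorem}

Taking $\Delta=\sqrt{2n\ln n/(q-1)}$ in (ii) gives
$R_{\Gamma_q}(n)\leq n/(2q-2)+O(\sqrt{n\log n})$. So the two theorems together yield
the following.

\begin{corollary}\label{cor:sharp}
Let $q\geq7$, and let $\Gamma$ range over the hard languages on $q$ elements. Then
\[\min_\Gamma\liminf_{n\to\infty}\frac{R_\Gamma(n)}{n}=\frac1{2q-2},\qquad
\min_\Gamma\liminf_{n\to\infty}\frac{S_\Gamma(n)}{n}=\frac1{q-1},\]
and $\inf_\Gamma\liminf_{n}L_\Gamma(n)/n$ lies between these two numbers.
\end{corollary}

On the Boolean domain, where our reduction is essentially that of~\cite{JLSU14},
Theorem~\ref{thm:known}(ii) shows that the bound is tight for every language.

\begin{corollary}
If $\Gamma$ is a hard Boolean language with arities at most $r$, then
$\lfloor (n-1)/2\rfloor\leq L_\Gamma(n)\leq\lceil (n+r-1)/2\rceil$ for all $n\geq5$.
\end{corollary}

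The same proof gives two further bounds. The first shows that the constant no
longer depends on $q$ when all unary functions are available. The second concerns
sparse instances and a gap proportional to the total weight. It recovers the
$\Omega(n)$ bound when $n$ counts constraints as well as variables, as it does
in~\cite{DW16}.

\begin{theorem}\label{thm:further}
There is an absolute constant $\alpha>0$ such that the following hold for every
hard language $\Gamma$ on $q$ elements.
\begin{enumerate}[(i)]
\item If $\Gamma$ contains all $\{0,1\}$-valued unary functions, then
$L_\Gamma(n)\geq\lfloor (n-q)/10\rfloor$ for all $n\geq q+20$.
\item There is $\epsilon>0$ such that, for all large $n$, some instance $I$ with at
most $n$ variables and total weight $O(n)$ has
$\Las_{\lfloor\alpha n/q\rfloor}(I)\leq\Opt(I)-\epsilon n$.
\end{enumerate}
\end{theorem}

The lower bounds rest on one notion. Let $\Gamma$ be a finite core, and let
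$U_\Gamma$ be the convex cone generated by the constant functions and the unary
sections. By Lemma~\ref{lem:constants} it is a cone on $D$. An \emph{arc} is an
ordered pair $p=(a,b)$ such that $\{a,b\}$ is an edge of $U_\Gamma$, and its
\emph{reverse} is $\bar p=(b,a)$. For a function $F$ on $D^2$ and arcs $p=(a,b)$ and
$p'=(a',b')$, put
\[F[p,p']=F(a,a')+F(b,b')-F(a,b')-F(b,a').\]
This number changes sign when one of the two arcs is reversed.

\begin{definition}
Write $p\sim p'$ if $F[p,p']<0$ for some binary section $F$ of $\Gamma$. A
\emph{twisted cycle} of length $\ell\geq1$ is a sequence of arcs
$p_0\sim p_1\sim\dots\sim p_\ell$ with $p_\ell=\bar p_0$.
\end{definition}

The relation $\sim$ is symmetric, because exchanging the two variables of a binary
section gives a binary section. Also, $p\sim p'$ if and only if
$\bar p\sim\bar p'$.

\begin{lemma}\label{lem:exists}
The core of a finite hard language has a twisted cycle.
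\end{lemma}

\begin{lemma}\label{lem:short}
If a finite core on $q$ elements has a twisted cycle, it has one of length at most
$d(q)$. If moreover every two-element set is an edge, it has one of length at
most $5$.
\end{lemma}

\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be a finite core on $q$ elements with a twisted cycle of length
$\ell$. There is an integer $K\geq1$ with the following property. Let
\[Q(z)=\sum_{i<i'}\beta_{ii'}z_iz_{i'}+\sum_ih_iz_i+h_0\]
be a function on $\{0,1\}^m$ with integer coefficients and all $\beta_{ii'}\geq0$.
Then there are an instance $I$ with $\ell m+q$ variables, a constant $C$, and a map
$\sigma:\{0,1\}^m\to D^V$, each coordinate of which depends on at most one $z_i$,
such that
\[f_I\circ\sigma=KQ+C\qquad\text{and}\qquad\Opt(I)=K\min Q+C.\]
The total weight of $I$ is $O(m+\sum_{i<i'}\beta_{ii'}+\sum_{i\geq1}|h_i|)$.
\end{lemma}

The next three sections prove these lemmas in turn. Theorems~\ref{thm:main}
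and~\ref{thm:further} are deduced from them at the end of
Section~\ref{sec:lower}.

\section{Twisted cycles in hard languages}\label{sec:cycles}

In this section we prove Lemma~\ref{lem:exists}. If there is no twisted cycle, the
edges of $U_\Gamma$ can be oriented, and this gives a partial order on $D$. We show
that the optimal assignments of any instance are then connected by steps between
comparable assignments. This is incompatible with Theorem~\ref{thm:tz}. The
difficulty is that minimizing over a variable can produce unary functions outside
$U_\Gamma$, and so new edges.

\subsection{Ordered Cones}

A cone on a partially ordered set is \emph{ordered} if the two elements of each
edge are comparable.

\begin{lemma}\label{lem:monotone}
Let $U$ be ordered, and let $v,v'\in U$ have unique minimizers $a,a'$. If $v'-v$ is
antitone, then $a\leq a'$.
\end{lemma}
\begin{proof}
Each step of the path in Lemma~\ref{lem:basic}(iii) joins comparable elements and
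strictly decreases an antitone function. So each step goes up.
\end{proof}

A \emph{common bound} of $a$ and $a'$ is an element that is above both or below
both.

\begin{definition}
Let $U$ be a cone on a partially ordered set $A$. A function $\psi\in\RR^A$ is
\emph{controlled} by $U$ if for all incomparable $a,a'$ there is $u\in U$ such that
$u(a)=\psi(a)$, $u(a')=\psi(a')$, and $u(e)\geq\psi(e)$ for every common bound $e$ of
$a$ and $a'$.
\end{definition}

The controlled functions form a convex cone containing $U$. A controlled function
stays controlled when $U$ is enlarged, and when both are restricted to a subset of
$A$.

\begin{lemma}\label{lem:controlled}
Let $U$ be an ordered cone on $A$ with non-empty interior in $\RR^A$, and let $\psi$
be controlled by $U$. If $\argmin\psi$ has two elements, they are comparable.
\end{lemma}
\begin{proof}
We use induction on $|A|$. If $|A|=2$, then $A$ is itself an edge, because $U$
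contains the constants. So let $|A|\geq3$, and suppose that
$\argmin\psi=\{a,a'\}$ with $a,a'$ incomparable.

The union of a chain of ordered cones is ordered. By Zorn's lemma we may therefore
assume that $U$ is a maximal ordered cone on $A$. It is closed by
Lemma~\ref{lem:basic}(ii), and $\psi\notin U$. Let $\Lambda=U\cap(-U)$. For $w$ in the
interior of $U$, let $u_w=(1-s)w+s\psi$ be the last point of $U$ on the segment
from $w$ to $\psi$, so that $0<s<1$. For $\epsilon>0$ the function $u_w+\epsilon\psi$
is a positive multiple of a later point of the segment, so it is not in $U$.

\emph{Case 1: $u_w\notin\Lambda$ for some $w$.} By maximality, for every $\epsilon>0$
there are $v_\epsilon\in U$ and $\lambda_\epsilon>0$ such that the minimizers of
\[\psi_\epsilon=v_\epsilon+\lambda_\epsilon(u_w+\epsilon\psi)\]
are two incomparable elements. By scaling and adding a constant, we may assume that
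$\psi_\epsilon$ has minimum $0$ and maximum $1$. Let $\epsilon$ tend to $0$ along a
sequence on which $\argmin\psi_\epsilon$ is a fixed pair $\{c,c'\}$ and
$\psi_\epsilon$ converges to a function $u_*$.

The $\lambda_\epsilon$ are bounded. Otherwise $v_\epsilon/\lambda_\epsilon$ would tend
to $-u_w$ along a subsequence, giving $u_w\in\Lambda$. Hence $u_*$ is also the limit
of $v_\epsilon+\lambda_\epsilon u_w$, and $u_*\in U$. The face $A'=\argmin u_*$ contains
$c$ and $c'$, and $A'\neq A$ since $u_*$ is not constant. The restriction of $U$ to
$A'$ has non-empty interior, and it is ordered by Lemma~\ref{lem:basic}(i). It
controls the restriction of $\psi_\epsilon$, whose minimizers are $c$ and $c'$. This
contradicts the induction hypothesis.

\emph{Case 2: $u_w\in\Lambda$ for all $w$.} Then the interior of $U$ lies in
$\Lambda+\RR\psi$. So $\Lambda$ is a hyperplane, and $U$ is a half-space
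$\{u\mid\sum_e\nu(e)u(e)\geq0\}$ with $\nu\neq0$ and $\sum_e\nu(e)=0$. A two-element
set is an edge whenever $\nu$ is positive at some element outside it: take the
function that is $0$ on the set, very large at that element, and $1$ elsewhere.

Since $\{a,a'\}$ is not an edge, $\nu\leq0$ outside $\{a,a'\}$. If also
$\nu(a')\leq0$, then $u_a-u_a(a)\in U$ forces $\nu$ to vanish outside $a$, and so
everywhere. Thus $\nu(a')>0$, and likewise $\nu(a)>0$. It follows that $\{a,e\}$ and
$\{a',e\}$ are edges for every $e\notin\{a,a'\}$. So $e$ is comparable to both $a$
and $a'$. As these two are incomparable, $e$ is a common bound. Since $\psi$ is
controlled, some $u\in U$ agrees with $\psi$ on $\{a,a'\}$ and is at least $\psi$
elsewhere. Then $\{a,a'\}$ is an edge of $U$, a contradiction.
\end{proof}

\subsection{Eliminating Variables}

Let $A$ and $B$ be partially ordered. A function $F$ on $A\times B$ has
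\emph{decreasing differences} if $F(x',\cdot)-F(x,\cdot)$ is antitone whenever
$x\leq x'$. This condition is symmetric in the two arguments.

\begin{lemma}\label{lem:eliminate}
Let $U$ be a cone on $A$, and let $U'$ be an ordered cone on $B$. Let $F$ have
decreasing differences, with $F(\cdot,y)\in U$ and $F(x,\cdot)\in U'$ for all $x$ and
$y$. Then $\psi(x)=\min_yF(x,y)$ is controlled by $U$.
\end{lemma}
\begin{proof}
Write $F_x=F(x,\cdot)$, and fix incomparable $a,a'$. Since $U$ contains the
constants, it suffices to find $u$ in the convex hull of the functions $F(\cdot,y)$
such that
\begin{equation}\label{eq:control}
\psi(a)-\psi(a')=u(a)-u(a')\quad\text{and}\quad\psi(a)-\psi(e)\geq u(a)-u(e)
\end{equation}
for all common bounds $e$. By compactness, the existence of such a $u$ is preserved
under limits of $F$. Adding to $F$ a small generic function $w(y)$ with $w\in U'$
preserves the hypotheses. So we may assume that every $F_x$ is injective.

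For $x\in A$ and all but finitely many $\lambda\in[0,1]$, the function
$\lambda F_a+(1-\lambda)F_x\in U'$ now has a unique minimizer $y_x(\lambda)$.
Integrating the derivative of its minimum with respect to $\lambda$ gives
\begin{equation}\label{eq:envelope}
\psi(a)-\psi(x)=\int_0^1(F_a-F_x)(y_x(\lambda))\,d\lambda .
\end{equation}
Put $u=\int_0^1F(\cdot,y_{a'}(\lambda))\,d\lambda$. The equality
in~\eqref{eq:control} is~\eqref{eq:envelope} for $x=a'$.

Let $e$ be below $a$ and $a'$. The function minimized by $y_{a'}(\lambda)$ exceeds the
one minimized by $y_e(\lambda)$ by $(1-\lambda)(F_{a'}-F_e)$, which is antitone. So
$y_e(\lambda)\leq y_{a'}(\lambda)$ by Lemma~\ref{lem:monotone}. Since $F_a-F_e$ is
antitone,
\[(F_a-F_e)(y_e(\lambda))\geq(F_a-F_e)(y_{a'}(\lambda)).\]
If $e$ is above $a$ and $a'$, then $y_{a'}(\lambda)\leq y_e(\lambda)$ and $F_e-F_a$ is
antitone, so the same inequality holds. Integrating it and
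using~\eqref{eq:envelope} for $x=e$ gives the inequality in~\eqref{eq:control}.
\end{proof}

For a cone $U$ on a partially ordered set $D$, let $U^{(n)}$ be the set of functions
on $D^n$ with two properties. Fixing all variables but one always gives a function
in $U$, and fixing all but two always gives a function with decreasing differences.
This set contains the functions $\sum_iu_{a_i}(x_i)$, so it is a cone on $D^n$.

\begin{proposition}\label{prop:power}
If $U$ is ordered and has non-empty interior, then $U^{(n)}$ is ordered for all
$n$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being the hypothesis. Regard $F\in U^{(n)}$
as a function on $D\times D^{n-1}$. It satisfies the hypotheses of
Lemma~\ref{lem:eliminate} with $U'=U^{(n-1)}$. Suppose that it has exactly two
minimizers $(a,b)$ and $(a',b')$. If $a=a'$, then $\{b,b'\}$ is an edge of
$U^{(n-1)}$ and we are done. Otherwise the minimizers of $\min_yF(\cdot,y)$ are $a$
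and $a'$. They are comparable by Lemmas~\ref{lem:eliminate}
and~\ref{lem:controlled}, say $a<a'$. The functions $F(a,\cdot)$ and $F(a',\cdot)$
have unique minimizers $b$ and $b'$, so $b\leq b'$ by Lemma~\ref{lem:monotone}.
\end{proof}

\subsection{Orienting the Edges}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Write $\Gamma$ for the core and $D$ for its domain, and let $U=U_\Gamma$. Suppose that
there is no twisted cycle.

\emph{The order.} Reversal permutes the connected components of $\sim$ and fixes none
of them. Choose one component from each pair, and let $O$ be their union. Then $O$
contains exactly one orientation of each edge. For $p,p'\in O$ and every binary
section $F$,
\begin{equation}\label{eq:oriented}
F[p,p']\leq0,
\end{equation}
since otherwise $p\sim\bar p'$. Summing over all binary sections, define
\[\delta_0=\sum_F\sum_{(a',b')\in O}\big(F(\cdot,b')-F(\cdot,a')\big)\in\spn U .\]
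For $p=(a,b)\in O$ we have $\delta_0(b)-\delta_0(a)=\sum_F\sum_{p'\in O}F[p,p']\leq0$.
If equality holds, then $F[p,p']=F[p',p]=0$ for all $F$ and all arcs $p'$, so $p$ can
be reversed without affecting~\eqref{eq:oriented}.

Since $\spn U$ separates points, it contains an injective function $\delta$ that
preserves all strict inequalities between values of $\delta_0$. After reversing some
arcs of the kind just described, we may assume that $\delta(a)>\delta(b)$ for every
$(a,b)\in O$. The reflexive and transitive closure of $O$ is then a partial order on
$D$. In this order $U$ is ordered and $\delta$ is antitone.
Summing~\eqref{eq:oriented} along two directed paths shows that every binary
section has decreasing differences.

\emph{A cone with interior.} The cone $U$ may have empty interior, so we enlarge it.
Let $U^+$ consist of the functions $u+\gamma\circ\delta$ such that, for some
$\lambda\geq0$, we have $u\pm\lambda\delta\in U$ and $\gamma:\RR\to\RR$ is concave and
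$\lambda$-Lipschitz. This is a convex cone containing $U$. Taking $u$ in the relative
interior of $U$ and $\lambda$ small shows that $\spn U^+$ contains $\min\{\delta,c\}$ for
every $c\in\RR$. As $\delta$ is injective, these functions span $\RR^D$. So $U^+$ has
non-empty interior.

To see that $U^+$ is ordered, let $\argmin(u+\gamma\circ\delta)=\{a,b\}$ with
$\delta(a)>\delta(b)$. Let $s\leq s'$ be supergradients of $\gamma$ at $\delta(a)$ and
$\delta(b)$ respectively. They lie in $[-\lambda,\lambda]$, so $u+s\delta$ and
$u+s'\delta$ are in $U$. Up to a constant, $u+s\delta$ is at least
$u+\gamma\circ\delta$, with equality at $a$. Hence
$a\in\argmin(u+s\delta)\subseteq\{a,b\}$, and likewise
$b\in\argmin(u+s'\delta)\subseteq\{a,b\}$. If one of these sets is $\{a,b\}$, it is an
edge of $U$. Otherwise $a\leq b$ by Lemma~\ref{lem:monotone}. In both cases $a$ and $b$
are comparable.

\emph{The contradiction.} Take $f$, $a$ and $b$ from Theorem~\ref{thm:tz}. Then $f$ lies
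in $(U^+)^{(n)}$, which is ordered by Proposition~\ref{prop:power}. By parts (i) and
(iii) of Lemma~\ref{lem:basic}, any two elements of the face $\argmin f$ are joined by
a path of edges inside that face. So some edge joins a tuple beginning with $(a,b)$
to a tuple beginning with $(b,a)$. These tuples are comparable, which gives $a\leq b$
and $b\leq a$. This is impossible, as $a\neq b$.
\end{proof}

\section{Length of twisted cycles}\label{sec:length}

Here we prove Lemma~\ref{lem:short}. An arc can interact only with three consecutive
arcs of a shortest twisted cycle. We use this to map the arcs into a vector space
whose dimension is the length of the cycle. We then show that this map is given by
differences of a function on $D$, which bounds the dimension by $q-1$.

Fix a shortest twisted cycle $p_0,\dots,p_\ell$. Extend it to all $j\in\ZZ$ by
$p_{j+\ell}=\bar p_j$, so that $p_j\sim p_{j+1}$ for all $j$, and write
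$p_j=(a_j,b_j)$. For $0\leq i<j<\ell$, either of $p_j=\bar p_i$ and $p_j=p_i$ would give a
shorter twisted cycle. Hence $\ell\leq\binom q2$, which settles the cases $q\leq3$. From
now on we may assume that $\ell\geq6$.

For every arc $e$,
\begin{equation}\label{eq:local}
e\sim p_i,\quad e\sim p_j,\quad 0\leq j-i\leq\ell\quad\Longrightarrow\quad j-i\leq2,
\end{equation}
because $p_i,e,p_j,p_{j+1},\dots,p_{i+\ell}$ is a twisted cycle of length
$\ell+2-(j-i)$.

Let $G$ be the sum of all binary sections. We cannot have both $p\sim p'$ and
$p\sim\bar p'$, as this would give a twisted cycle of length two. So the numbers
$F[p,p']$ do not take both signs as $F$ varies, and $p\sim p'$ holds exactly when
$G[p,p']<0$. Put $\delta_j=G(\cdot,b_j)-G(\cdot,a_j)$. This is a linear combination of
unary sections, and for an arc $e=(a,b)$ we have
\begin{equation}\label{eq:gradient}
G[e,p_j]=\delta_j(b)-\delta_j(a).
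\end{equation}

We can already prove the second claim of Lemma~\ref{lem:short}. No $\delta_j$ is
constant, since $p_{j+1}\sim p_j$. So some pair of elements is separated by both
$\delta_0$ and $\delta_3$. Indeed, take $a,b$ separated by $\delta_0$. If $\delta_3$ does
not separate them, take $c$ with $\delta_3(c)\neq\delta_3(a)$, and one of $\{a,c\}$ and
$\{b,c\}$ will do. If this pair is an edge, it has an orientation $e$ with $e\sim p_0$,
and then $e\sim p_3$ or $e\sim p_{3-\ell}$. Both contradict~\eqref{eq:local} when
$\ell\geq6$.

It remains to prove the following.

\begin{proposition}
If $\ell\geq7$, then $\ell\leq q-1$.
\end{proposition}
\begin{proof}
For an arc $e$, let $s(e)$ be the sequence $(G[e,p_j])_{j\in\ZZ}$. It satisfies
$s(e)_{j+\ell}=-s(e)_j$. By~\eqref{eq:local}, any two positions at which it is negative
are within distance two modulo $2\ell$. So there is a \emph{window} $J$ of three
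consecutive integers such that $s(e)$ is supported on $J+\ell\ZZ$. The \emph{pieces} of
$e$ are the restrictions of $s(e)$ to the windows $J+k\ell$, extended by zero. They do
not depend on the choice of $J$, because two positions of the support lie in the same
window exactly when their distance is at most two.

\emph{A space of dimension $\ell$.} Define an operator $T$ on finitely supported real
sequences by $(Tv)_j=-v_{j-\ell}$. These sequences form a free module of rank $\ell$ over
the principal ideal domain $\RR[T,T^{-1}]$. The pieces of an arc form one orbit of $T$.
So the real span $M$ of all pieces of all arcs is a submodule, and it is free of rank at
most $\ell$.

The sequence $s(p_i)$ is non-zero at $i-1$ and $i+1$. So $p_i$ has a piece $v_i$ whose last
non-zero entry is at $i+1$. The sequences $T^kv_i$ with $k\in\ZZ$ and $0\leq i<\ell$ have
their last non-zero entries at distinct positions, so they are linearly independent over
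$\RR$. Hence $M$ has rank exactly $\ell$, and
\[\bar M=M/(T-1)M\]
is a real vector space of dimension $\ell$. All pieces of an arc $e$ have the same image
$\omega(e)$ in $\bar M$. These images span $\bar M$, and $\omega(\bar e)=-\omega(e)$.

\emph{Short relations.} We claim that a linear relation among at most three of the
sequences $s(e)$ also holds among the corresponding $\omega(e)$. Modulo $\ell$ there are
$\ell\geq7$ pairs $\{j,j+1\}$, and a window contains two of them. So some pair
$\{j,j+1\}$ lies in no translate by $\ell\ZZ$ of any of the three windows. Restricting to
the interval $\{j+1,\dots,j+\ell\}$ then turns each of the three sequences into one of its
pieces. The relation therefore holds among these pieces, and the claim follows.

\emph{Integration.} Let $g_1,\dots,g_N$ be the unary sections, let
$\Phi(a)=(g_1(a),\dots,g_N(a))$, and consider the polyhedron
\[\mathcal P=\conv\Phi(D)+\RR_{\geq0}^N .\]
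Its bounded faces are the sets $\conv\Phi(\argmin u)$, where $u$ is a combination of the
$g_i$ with strictly positive coefficients. Adding a small multiple of $\sum_ig_i$ to $u_a$
shows that the $\Phi(a)$ are distinct vertices. In particular, a one-dimensional bounded
face contains only two of them. The same perturbation, followed by
Lemma~\ref{lem:basic}(ii), shows that every edge of $U_\Gamma$ gives a bounded face. So the
graph of the complex of bounded faces of $\mathcal P$ is the graph on $D$ formed by the
edges of $U_\Gamma$.

Let $e_1,\dots,e_k$ be the arcs around a bounded two-dimensional face, in cyclic order.
By~\eqref{eq:gradient}, the sequence $s((a,b))$ is a linear function of $\Phi(b)-\Phi(a)$.
So the $s(e_i)$ sum to zero and span a space of dimension at most two. Choose a basis of
this space among them. The expansion of each $s(e_i)$ in this basis is a relation among at
most three sequences, so $\omega(e_i)$ has the same expansion. Hence
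$\sum_i\omega(e_i)=0$.

Thus $\omega$ sums to zero around every two-dimensional face of a complex that is
contractible, by Proposition~\ref{prop:contractible}. It therefore sums to zero around every
closed walk. So there is a map $h:D\to\bar M$ with $\omega((a,b))=h(b)-h(a)$ for all arcs.
The differences of $q$ vectors span a space of dimension at most $q-1$, and so
$\ell=\dim\bar M\leq q-1$.
\end{proof}

This completes the proof of Lemma~\ref{lem:short}.

\section{Lasserre lower bounds}\label{sec:lower}

We now turn a twisted cycle into a reduction. Each Boolean variable is copied once around
the cycle. The twist supplies a positive product term between the last copy of one variable
and the first copy of another.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let the cycle consist of the arcs $p_j=(a_j,b_j)$. Take variables $x_{i,j}$ for
$1\leq i\leq m$ and $0\leq j<\ell$. Call an assignment \emph{proper} if
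$x_{i,j}\in\{a_j,b_j\}$ for all $i$ and $j$, and in that case put
$\xi_{i,j}=[x_{i,j}=b_j]$.

On proper assignments, $u_{a_j}(x_{i,j})$ and $u_{b_j}(x_{i,j})$ are affine functions of
$\xi_{i,j}$, with positive and negative slope respectively. For a binary section $F$, the
function $F(x_{i,j},x_{i',j'})$ is $F[p_j,p_{j'}]\,\xi_{i,j}\xi_{i',j'}$ plus an affine
function. Some $F$ has $F[p_j,p_{j+1}]<0$. Some $F$ has $F[p_{\ell-1},p_0]>0$, because
$p_{\ell-1}\sim\bar p_0$. Hence there is an integer $K\geq1$ such that each of
\[\pm K\xi_{i,j},\qquad K(\xi_{i,j}-\xi_{i,j+1})^2\ \ (j<\ell-1),\qquad
K\xi_{i,\ell-1}\xi_{i',0}\ \ (i\neq i')\]
agrees on proper assignments, up to a constant, with a fixed non-negative integer
combination of sections.

Let $W_i=1+|h_i|+\sum_{i'<i}\beta_{i'i}+\sum_{i'>i}\beta_{ii'}$, and put
\[\hat Q(\xi)=\sum_{i<i'}\beta_{ii'}\xi_{i,\ell-1}\xi_{i',0}+\sum_ih_i\xi_{i,0}+h_0
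+\sum_iW_i\sum_{j<\ell-1}(\xi_{i,j}-\xi_{i,j+1})^2 .\]
If $\xi_{i,j}=z_i$ for all $i$ and $j$, then $\hat Q(\xi)=Q(z)$. If row $i$ of $\xi$ is not
constant, setting all its entries to $\xi_{i,0}$ lowers the last sum by at least $W_i$ and
raises the rest by less than $W_i$. So $\min\hat Q=\min Q$.

Adding up the combinations above gives a function of the $x_{i,j}$ that equals $K\hat Q$ on
proper assignments, up to a constant. Changing $x_{i,j}$ arbitrarily changes this function by
at most $cW_i$, for an integer $c$ independent of $Q$. Since $\{a_j,b_j\}$ is an edge, it is
the set of minimizers of a non-negative combination $w_j$ of unary sections. The conditions
on the coefficients are linear and rational, so we may take them to be integers. Add the terms
$(c+1)W_i\,w_j(x_{i,j})$. They are constant on proper assignments, and they force every
minimizer to be proper.

Finally, replace each element $a\in D$ that occurs in a section by a new variable $c_a$. This
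gives an instance over $\Gamma$ of total weight $O(\sum_iW_i)$. To obtain $I$, add the instance
$I_0$ of Lemma~\ref{lem:constants}, with its weights multiplied by an integer that exceeds the
range of the cost so far. This integer can be taken to be $O(\sum_iW_i)$. Every optimal
assignment $x$ of $I$ is optimal on $I_0$, so its restriction to the $c_a$ is a permutation
$\pi\in\Pi$. As $\pi^{-1}$ is a power of $\pi$, the assignment $\pi^{-1}\circ x$ is also
optimal, and it sets $c_a=a$ for all $a$. Both equalities of the lemma follow, where
$\sigma(z)$ is the proper assignment with $\xi_{i,j}=z_i$ and $c_a=a$.
\end{proof}

Composition with $\sigma$ takes $t$-juntas to $t$-juntas. So a pseudo-expectation $\pE$ of
level $t$ on $\{0,1\}^m$ gives one on $D^V$, namely $g\mapsto\pE(g\circ\sigma)$. Hence
\begin{equation}\label{eq:transfer}
\Opt(I)-\Las_t(I)\geq K(\min Q-\pE Q),
\end{equation}
and the same holds for $\SA_t$ and its functionals. If $\Gamma$ is the core of a language on a
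larger domain, then~\eqref{eq:transfer} also holds for $I$ read as an instance of that
language, since the optimum is unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be hard, and pass to the core of a finite hard subset. The function $d(\cdot)$ is
non-decreasing, so by Lemmas~\ref{lem:exists} and~\ref{lem:short} this core has a twisted cycle
of length at most $d$. Since $q\leq d+1$, the instance in Lemma~\ref{lem:reduction} has at most
$d(m+1)+1$ variables.

Let $t=\lfloor (n-1)/(2d)\rfloor\geq2$ and $m=2t-1$, and take $Q=(2\sum_iz_i-m)^2$, written
multilinearly. The instance $I$ has at most $n$ variables and total weight $O(n^2)$. Since $m$
is odd, $\min Q=1$. By Theorem~\ref{thm:known}(i) and~\eqref{eq:transfer},
$\Las_{t-1}(I)\leq\Opt(I)-1$. So $L_\Gamma(n)\geq t$, and $R_\Gamma(n)\geq t$ as soon as the total
weight is at most $n^3$.

For the Sherali--Adams bound, let $m=\lfloor (n-1)/d\rfloor-1\geq3$ and $Q=(\sum_iz_i-1)^2$, so
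that $\min Q=0$. With $\mathbf e_i$ the $i$-th unit vector, put
\[\pE g=\frac1{m-1}\Big(\sum_{i=1}^m g(\mathbf e_i)-g(0)\Big).\]
Then $\pE1=1$ and $\pE Q<0$. If $g\geq0$ does not depend on $z_i$, then
$g(\mathbf e_i)=g(0)$, so $\pE g\geq0$. Hence $\SA_{m-1}(I)<\Opt(I)$, and $S_\Gamma(n)\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
For (i), take a finite hard subset of $\Gamma$ that contains the $\{0,1\}$-valued unary
functions. It is its own core, and every two-element set is an edge. So it has a twisted cycle
of length at most $5$. Now argue as above with $t=\lfloor (n-q)/10\rfloor$.

For (ii), take the system of Theorem~\ref{thm:known}(iii) on
$k=\lfloor (n-q)/((B+1)d(q))\rfloor$ variables. For each equation $z_1+z_2+z_3\equiv b$, with
$b\in\{0,1\}$, introduce a new bit $y$ and the term $(z_1+z_2+z_3+2y-b-2)^2$. Let $Q$ be the sum
of these terms. It has $(B+1)k$ variables and non-negative product coefficients. A term is at
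least $1$ if its equation is violated, so $\min Q\geq Bk/4$. If the equation holds, one value of
$y$ makes the term zero. Substituting for each $y$ a function of its three variables that takes
this value gives a pseudo-expectation of level $\lfloor\alpha_0k/3\rfloor$ with $\pE Q=0$. Now
apply Lemma~\ref{lem:reduction} and~\eqref{eq:transfer}, and note that $d(q)\leq2q$.
\end{proof}

\section{Lasserre upper bounds}\label{sec:upper}

We prove Theorem~\ref{thm:upper}. Let $k=q-1\geq2$ and $D=\{0,1,\dots,k\}$. Non-zero labels are
read cyclically, so that $k+1$ means $1$. The language $\Gamma_q$ consists of $f_0(x)=[x\neq0]$
and, for $1\leq j\leq k$,
\[f_j(x,y)=[x\notin\{0,j\}]+[y\notin\{0,j+1\}]+\varepsilon_j\,[x=j]\,[y=j+1],\]
where $\varepsilon_j=-1$ for $j<k$ and $\varepsilon_k=1$. We show that in any instance each
variable has only one useful non-zero label. This splits the variables into $k$ classes, and
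fixing any one class leaves a minimum cut problem.

Fix an instance $I$. An occurrence of a variable has \emph{type $j$} if it is the first argument
of $f_j$, and \emph{type $j+1$} if it is the second. Let $W_j(v)$ be the total weight of the
occurrences of $v$ of type $j$, and let $\tau(v)$ be a type that maximizes it. For $x\in D^V$,
let $\rho(x)$ be obtained by resetting $x_v$ to $0$ whenever $x_v\neq\tau(v)$.

\begin{lemma}\label{lem:retract}
The function $f_I-f_I\circ\rho$ is a sum of non-negative $2$-juntas.
\end{lemma}
\begin{proof}
Let $c_{v,j}(x)$ be $0$ if $x_v\in\{0,\tau(v)\}$, be $-1$ if $x_v=j\neq\tau(v)$, and be $1$
otherwise. Applying $\rho$ to one occurrence of $v$ of type $j$ lowers the value of the cost
function in which it occurs by at least $c_{v,j}(x)$, whatever the other argument is. So the
contribution of a binary constraint to $f_I-f_I\circ\rho$ is a non-negative $2$-junta plus its
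weight times the two terms $c_{v,j}$ of its occurrences. The contribution of a unary constraint
is non-negative. It remains to see that $\sum_jW_j(v)c_{v,j}(x)\geq0$ for each $v$. If
$x_v=i\notin\{0,\tau(v)\}$, this sum is at least $W_{\tau(v)}(v)-W_i(v)\geq0$, and otherwise it is
$0$.
\end{proof}

Put $\xi_v=[x_v=\tau(v)]$. Then $f_I(\rho(x))=P(\xi)$ for a quadratic polynomial $P$ with
$\min P=\Opt(I)$. Up to its weight, a constraint $f_0(x_v)$ contributes $\xi_v$ to $P$, and a
constraint $f_j(x_v,x_w)$ contributes
\begin{equation}\label{eq:terms}
[\tau(v)\neq j]\,\xi_v+[\tau(w)\neq j+1]\,\xi_w
+\varepsilon_j\,[\tau(v)=j]\,[\tau(w)=j+1]\,\xi_v\xi_w .
\end{equation}
Let $X=\tau^{-1}(i)$ be a smallest of the $k$ classes, and let $s=|X|\leq n/k$. For
$z\in\{0,1\}^X$, let $P_z$ be obtained from $P$ by fixing $\xi_X=z$.

\begin{lemma}\label{lem:cut}
Each $P_z-\Opt(I)$ is a sum of non-negative $2$-juntas.
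\end{lemma}
\begin{proof}
Replace $\xi_v$ by $1-\xi_v$ for all $v$ with $\tau(v)>i$. By~\eqref{eq:terms}, all product terms
of $P_z$ then have non-positive coefficients. The rest is the usual duality for minimum cuts.
Let $\pE$ be a functional with $\pE1=1$ that is non-negative on non-negative $2$-juntas. Then
$\mu_v=\pE\xi_v$ lies in $[0,1]$, and $\pE\xi_v\xi_w\leq\min\{\mu_v,\mu_w\}$. For $\theta$ uniform
in $[0,1]$, the assignment $\xi_v=[\theta\leq\mu_v]$ has means $\mu_v$ and attains these upper
bounds. So $\pE P_z\geq\min P_z\geq\Opt(I)$. The lemma follows by linear programming duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
To see that $\Gamma_q$ is hard, consider the instance
$\sum_{j=1}^kf_j(x_j,x_{j+1})+\sum_{1<j<k}f_0(x_j)$ on $k$ variables. Here $x_j$ occurs only with
type $j$, and
\[2P(\xi)+1=\sum_{j<k}(\xi_j-\xi_{j+1})^2+(\xi_k+\xi_1-1)^2\geq1 .\]
So the optimum is at least $0$. In the $\BLP$, make $x_j$ uniform on $\{0,j\}$. Couple the bits to
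be equal in the constraints $f_j$ with $j<k$, and to be different in $f_k$. The cost is
$-(k-1)/2+(k-2)/2<0$.

Now let $I$ be arbitrary. By Lemmas~\ref{lem:retract} and~\ref{lem:cut},
\[f_I-\Opt(I)=(f_I-f_I\circ\rho)+\sum_z[\xi_X=z]\,(P_z-\Opt(I))\]
is a sum of non-negative $(s+2)$-juntas. This proves (i).

For (ii), we replace $[\xi_X=z]$ by a square of about half the degree. By the case just treated we
may assume that $s\geq1$. For $T\subseteq V$ let $\chi_T(\xi)=\prod_{v\in T}(1-2\xi_v)$. Let
$\mathcal T$ be the family of subsets of $X$ of size at most $t-2$, let $N=|\mathcal T|$, and put
\[\kappa_z(\xi)=\frac1{2^sN}\Big(\sum_{T\in\mathcal T}\chi_T(z)\chi_T(\xi)\Big)^2 .\]
By orthogonality of characters, for $H\subseteq X$,
\[\sum_z\kappa_z(\xi)\chi_H(z)=\theta_H\chi_H(\xi),\qquad
\theta_H=\frac{|\{T\in\mathcal T\mid T\mathbin{\triangle}H\in\mathcal T\}|}{N}.\]
Here $\theta_\emptyset=1$ and $0\leq1-\theta_H\leq\eta$, where $\eta=(2^s-N)/N$. Since
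$t-2\geq s/2+\Delta$, we have $N\geq2^{s-1}$, and Hoeffding's inequality gives
\[\eta\leq2e^{-2\Delta^2/s}\leq2e^{-2k\Delta^2/n}.\]

Let $\pE$ be a pseudo-expectation of level $t$, and put $\tilde P=\sum_z\kappa_zP_z$. By
Lemma~\ref{lem:cut}, the function $\tilde P-\Opt(I)=\sum_z\kappa_z(P_z-\Opt(I))$ is a sum of
squares of functions of degree at most $t$. So $\pE\tilde P\geq\Opt(I)$. Write
$P=\sum_{|H|\leq2}\hat P(H)\chi_H$. Then
\[P-\tilde P=\sum_{H\neq\emptyset}(1-\theta_{H\cap X})\hat P(H)\chi_H .\]
By~\eqref{eq:terms}, each constraint contributes at most its weight to
$\sum_{H\neq\emptyset}|\hat P(H)|$. Also $|\pE\chi_H|\leq1$, because $1\pm\chi_H$ are non-negative
$2$-juntas and $t\geq2$. Together with Lemma~\ref{lem:retract}, this gives
$\pE f_I\geq\pE P\geq\Opt(I)-\eta W$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the best constant in the dichotomy of Dawar and Wang for every domain size
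$q\geq7$, when the optimum is read off by rounding. A finite-valued CSP is either solved by its
basic linear programming relaxation or needs $n/(2q-2)-O(1)$ levels of the Lasserre hierarchy, and
for some hard language $n/(2q-2)+o(n)$ levels are enough. The factor $q-1$ is the greatest
possible length of a shortest twisted cycle, and the factor $2$ is inherited from $\MAXCUT$.

Two questions remain open. The first concerns a gap of exactly zero, where we only know that the
best constant lies between $1/(2q-2)$ and $1/(q-1)$. By Theorem~\ref{thm:upper}(ii), a proof of any
constant above $1/(2q-2)$ would have to use gaps that are exponentially small relative to the total
weight. To show that $1/(2q-2)$ is the answer, it would suffice to extend
Theorem~\ref{thm:known}(ii), with an error of $o(m)$, to quadratic functions with further variables
in which they are submodular. The second question concerns the domain sizes $3\leq q\leq6$, where
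the constants $1/(2d(q))$ and $1/(2q-2)$ of our two theorems differ.

\end{document}
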